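\documentclass[12pt, reqno, a4paper]{amsart}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{xrem}{Remark}
\newtheorem*{ntt}{Notation}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Subbases of squares of optimal size]{Subbases of squares of optimal size: signed sums and totally imaginary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
 The subbases of order $h$ which Wirsing, Vu and their successors found inside the squares and higher powers have about $(x\log x)^{1/h}$ elements up to $x$, whereas counting only requires $x^{1/h}$. We remove the logarithm for squares in two settings. For every $h\geq 18$ there is a set $A$ of squares with
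 \[ |A\cap[1,x]|\ll x^{1/h} \]
 such that each $n\in\N$ equals $a_1+\cdots+a_{h-2}-a_{h-1}-a_h$ with $a_i\in A$ and $a_i\ll n$. In a totally imaginary number field no minus signs are needed: the squares of algebraic integers contain a subbasis of order $h$ whose size is optimal up to a constant. The construction is deterministic.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
 For $A\subseteq\N=\Z_{\geq0}$ put $A(x):=|A\cap[1,x]|$. If all large integers are sums of $h$ elements of $A$, then $A(x)\gg x^{1/h}$. Such a basis is called \emph{thin} when also $A(x)\ll x^{1/h}$. Thin bases of all orders were built from digit expansions by Raikov \cite{rai37} and St\"ohr \cite{sto37} in 1937. It is a much harder matter to find one inside a prescribed sequence, and the standard test case is the sequence of squares.

 After a finite result of Choi, Erd\H{o}s and Nathanson \cite{cen80}, Erd\H{o}s and Nathanson \cite{en81} showed that Lagrange's theorem holds with a set of squares satisfying $A(x)\ll x^{3/8+\eps}$. Z\"ollner \cite{zol85} lowered the exponent to $1/4+\eps$, and in 1986 Wirsing \cite{wir86} reached $A(x)\ll(x\log x)^{1/4}$. For $k$-th powers and large $h$, Vu \cite{vu00} found subbases in which $n$ has $\asymp\log n$ representations, so that
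 \begin{equation}\label{logbound}
  A(x)\asymp (x\log x)^{1/h}.
 \end{equation}
 Wooley \cite{woo03} and Pliego \cite{pli24} reduced the number of summands. T\'afula \cite{taf25,taf26} proved a general subbasis principle which prescribes the representation function, and applied it to powers, powers of primes and Piatetski-Shapiro sequences. (Several of these papers use the word ``thin'' for \eqref{logbound}.) Chen \cite{che26} has recently found a minimal basis of order $4$ among the squares.

 None of this work goes below \eqref{logbound}. The sets are chosen at random, and a random set in which $n$ has $\lambda$ representations on average should miss a proportion $e^{-O(\lambda)}$ of the integers, so $\lambda$ is taken of order $\log n$. Whether the squares contain a thin basis of order $4$ is recorded as unsolved by Nathanson \cite[Section 2]{nat23}, and we know of no answer for any larger order.

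 In this paper we reach the counting bound for two forms of Waring's problem for squares: Wright's version with signs \cite{wri34}, and Siegel's version for algebraic integers \cite{sie45} when the field has no real embedding. To our knowledge these are the first subbases of squares that have optimal size.

\subsection{Signed subbases}
 Over $\Z$, two minus signs are enough, however large the order.

 \begin{thm}\label{MT1}
  Let $h\geq18$. There are a constant $C$ and a set $A$ of squares with
  \[ A(x)\ll x^{1/h} \]
  such that every $n\in\N$ can be written as
  \[ n=a_1+\cdots+a_{h-2}-a_{h-1}-a_h,\qquad a_i\in A,\quad a_i\leq Cn. \]
 \end{thm}

 Any set with the second property satisfies $(A(Cx)+1)^h\geq x$, so the bound for $A(x)$ is best possible.

\subsection{Totally imaginary subbases}
 Let $K$ be a number field of degree $d$ with ring of integers $\OO$, and measure size by $\|\alpha\|:=\max_\sigma|\sigma(\alpha)|$, where $\sigma$ runs over the embeddings $K\to\mathbb{C}$. A sum of squares is congruent to a square modulo $2$, so it lies in the ring
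 \[ \RR:=\{a^2+2e ~|~ a,e\in\OO\}. \]

 \begin{thm}\label{MT2}
  Let $K$ be totally imaginary and let $h\geq18$. There are a constant $C$ and a set $A$ of squares of elements of $\OO$ with
  \[ \#\{a\in A ~|~ \|a\|\leq x\}\ll x^{d/h}\qquad(x\geq1) \]
  such that every $n\in\RR$ can be written as
  \[ n=a_1+\cdots+a_h,\qquad a_i\in A,\quad \|a_i\|\leq C\|n\|. \]
 \end{thm}

 This is again optimal, because $\RR$ has $\asymp x^d$ elements of size at most $x$. The range of $h$ does not depend on the field.

 \begin{xrem}
  These theorems do not settle the original problem for sums of squares in $\N$, and they say nothing about higher powers. Our proof uses lines on which the quadratic form restricts to a polynomial of degree one, and a definite form has no such lines. We also make no claim about upper bounds for the representation function.
 \end{xrem}

\subsection{The general construction}
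 We describe the idea over $\Z$. The aim is to cover about $M^h$ integers while giving each summand only $O(M)$ values. Let $P,P',t,t'$ be of size $O(M)$. In the identity
 \[ (b+t+P)^2-(b+t-P)^2=4(bP+Pt), \]
 with $b$ fixed, each square takes $O(M)$ values. Two copies of it produce the linear form $Pt+P't'$, which takes \emph{every} value in an interval of length $M^2$ if $P\asymp M$ and $P'$ are coprime. This accounts for two digits in base $M$. The terms $bP$ and $b'P'$ account for two more, and each further square can be made to account for one.

 The difficulty is that $P$ and $P'$ are then dictated by the number to be represented, and need not be coprime. No bounded set of shifts repairs this, since $\Z^2$ contains arbitrarily large blocks without a coprime pair (see Erd\H{o}s \cite{erd58}). We deal with it as follows.

 \begin{thm}\label{MT3}
  Let $K$ be a number field. For every large integer $M$ there are $U,V\subseteq\OO$ with $|U|,|V|\ll M^d$ such that every $\mu\in\OO$ satisfies
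  \[ \mu\equiv u+v+b(P+MP')\pmod{M^4} \]
  for some $u\in U$, $v\in V$, $b\in\{1,M^2\}$ and $P,P'\in\OO$ with
  \begin{equation}\label{admissible}
   P\OO+P'\OO=\OO,\qquad \|P\|,\|P'\|\ll M,\qquad \min_\sigma|\sigma(P)|\geq M.
  \end{equation}
 \end{thm}

 The four digits of $\mu$ form two pairs. The pair that lies closer to a coprime pair is shifted onto one, and $U+V$ supplies both the other pair and the shift. A large shift is thus needed only when the pair supplied by $U+V$ is itself far from coprime. We show that such pairs are so rare, and so structured, that they fit into a small sumset together with all the shifts they may be asked for. Economical coverings by sumsets go back to Erd\H{o}s and Newman \cite{en77}; see also \cite{abs09}.

 The remaining digits are handled by Hensel's lemma and by approximate square roots, much as in the classical method of diminishing ranges and its $p$-adic variant \cite{vau97}. All the summands must be kept comparable to $n$, since otherwise the union over all scales would be too large. The outcome is the next statement, from which Theorems \ref{MT1} and \ref{MT2} both follow.

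 \begin{thm}\label{MT4}
  Let $K$ be a number field, let $h\geq18$, and fix integers $g,c\geq1$ and a sign $\eps$. There are a prime $p$ and a constant $C_1$ such that, for every large power $M$ of $p^2$, there exist $S\subseteq\OO$ and $Y\subseteq\OO^4$ with the following properties.
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item $|S|\ll M^d$, and $\|x\|\asymp M^{h/2}$ for all $x\in S$.
   \item Every $\mathbf y\in Y$ equals $M^{h/2}(c,1,2,2)+O(M^{h/2-1})$, and $|L(Y)|\ll_L M^d$ for every linear form $L$ with coefficients in $\OO$.
   \item Suppose that $n\in\RR$ satisfies $C_1M^h\leq\|n\|\leq C_1(p^2M)^h$, and that $\sigma(n)\geq C_1M^h$ for every real embedding $\sigma$. Then
   \[ n=x_1^2+\cdots+x_{h-4}^2-g^2(y_1^2+y_2^2+\eps y_3^2+\eps y_4^2) \]
   for some $x_1,\ldots,x_{h-4}\in S$ and $\mathbf y\in Y$.
  \end{enumerate}
 \end{thm}

 \begin{ntt}
  Implied constants may depend on $K$, $h$, $g$ and $c$, and on nothing else unless indicated. The norm $\|\cdot\|$ extends to $K\otimes\R$, and error terms are measured in it. Every point of $K\otimes\R$ is within $O(1)$ of the lattice $\OO$.

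  We fix an integral basis of $\OO$ whose first element is $1$. For an integer $x\geq1$, let $B(x)$ be the set of elements whose coordinates lie in $\{0,\ldots,x-1\}$. It is a complete residue system modulo $x$, and $B(xy)=B(x)+xB(y)$, which gives digit expansions in $\OO$. We fix an integer $c_0$ such that $\|\alpha\|\leq(c_0-1)x$ for all $x$ and all $\alpha\in B(x)$.

  The letter $\ell$ denotes a rational prime, and $\ell(\p)$ is the rational prime below a prime ideal $\p$. Thus $\Nm\p\geq\ell(\p)$, and at most $d$ prime ideals lie above each $\ell$. Two elements are \emph{coprime} if they generate the unit ideal.
 \end{ntt}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sumset covers: Theorem \ref{MT3}}\label{sec-cover}
 For a finite subset $X$ of an abelian group, let $\beta(X)$ be the least $m$ such that $X\subseteq U+V$ for some sets with $|U|,|V|\leq m$. Taking unions of covers, or enlarging one of the two sets, gives
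 \begin{equation}\label{betarules}
  \beta(X\cup X')\leq\beta(X)+\beta(X'),\qquad \beta(X+T)\leq|T|\,\beta(X),\qquad \beta(X\times T)\leq|T|\,\beta(X).
 \end{equation}

 Let $M$ be large and put $J:=c_0M+B(M)$. Every conjugate of an element of $J$ has modulus between $M$ and $2c_0M$. For $j\geq1$ put $I_j:=B(8^j)$ and
 \[ X_j:=\{(P,P')\in J^2 ~|~ \text{there is no }\iota\in I_j\text{ with }P\text{ and }P'+\iota\text{ coprime}\}. \]
 The \emph{level} $\operatorname{lev}(P,P')$ of a pair in $J^2$ is the least $j\geq1$ with $(P,P')\notin X_j$. Most of this section is devoted to the following estimate.

 \begin{thm}\label{levels}
  Every pair in $J^2$ has level $O(\log M/\log\log M)$, and uniformly for $j\geq1$,
  \[ \beta(X_j)\ll 16^{-jd}M^d. \]
 \end{thm}

 It shows that one sumset can hold every pair together with all shifts up to its level.

 \begin{cor}\label{holder}
  The set
  \[ \mathcal T:=\{(P,P',\iota) ~|~ (P,P')\in J^2,\ \iota\in I_{\operatorname{lev}(P,P')}\}\subseteq\OO^3 \]
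  satisfies $\beta(\mathcal T)\ll M^d$.
 \end{cor}
 \begin{proof}
  We have $\mathcal T\subseteq(J^2\times I_1)\cup\bigcup_{j\geq1}(X_j\times I_{j+1})$. Also $\beta(J^2)\leq M^d$, since $J^2$ is the sum of $J\times\{0\}$ and $\{0\}\times J$. By \eqref{betarules} and Theorem \ref{levels},
  \[ \beta(\mathcal T)\ll M^d+\sum_{j\geq1}8^{(j+1)d}\,16^{-jd}M^d\ll M^d. \qedhere \]
 \end{proof}

\subsection{Auxiliary lemmas}
 We first count elements with many prime factors of a given kind.

 \begin{lem}\label{manyprimes}
  Let $\mathcal P$ be a finite set of prime ideals with $\sum_{\p\in\mathcal P}1/\Nm\p\leq H$, and let $t\geq1$ be an integer. The number of $P\in J$ that lie in at least $t$ members of $\mathcal P$ is $O(M^dH^t/t!)$.
 \end{lem}
 \begin{proof}
  A non-zero element of an ideal $\mathfrak a$ has size at least $(\Nm\mathfrak a)^{1/d}$. So $J\cap\mathfrak a$ is empty if $(\Nm\mathfrak a)^{1/d}>2c_0M$, and otherwise a packing argument gives $|J\cap\mathfrak a|\ll M^d/\Nm\mathfrak a$. Now sum over the products $\mathfrak a$ of $t$ distinct members of $\mathcal P$.
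 \end{proof}

 Let $\Omega$ be the set of pairs in $\OO^2$ whose entries have size at most $3c_0M$. A subset of $\Omega$ defined by congruences to a small modulus is cheap to cover.

 \begin{lem}\label{periodic}
  Let $1\leq Q\leq M^{1/2}$ be an integer and let $1/M\leq\delta\leq1$. If $X$ is a union of at most $\delta Q^{2d}$ cosets of $Q\OO^2$, then $\beta(X\cap\Omega)\ll\delta^{1/2}M^d$.
 \end{lem}
 \begin{proof}
  The number $W_0:=M^{1/2}\delta^{-1/(4d)}$ lies between $Q$ and $M$. Choose a multiple $W$ of $Q$ in $[W_0,2W_0]$. Every point of $X\cap\Omega$ is the sum of a point of $X\cap B(W)^2$ and a point of $W\OO^2$ of size $O(M)$. There are at most $\delta W^{2d}$ points of the first kind and $O((M/W)^{2d})$ of the second. Both numbers are $O(\delta^{1/2}M^d)$.
 \end{proof}

 We next cover the pairs with a common prime factor in a given range. Applying Lemma \ref{periodic} to one prime at a time would cost $M^d\sum1/\ell$, and lose a factor $\log\log M$. We avoid this by treating the primes in batches.

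 \begin{lem}\label{batches}
  Let $2d\leq z<y\leq M^{1/8}$, and let $Z$ be the set of pairs in $\Omega$ that lie in $\p\times\p$ for some $\p$ with $z<\ell(\p)\leq y$. Then
  \[ \beta(Z)\ll M^d\bigg(\frac{1}{z^{1/2}}+\Big(\frac{\log y}{\log M}\Big)^{1/2}\bigg). \]
 \end{lem}
 \begin{proof}
  Let $L=2^r$ be such that $(L,2L]$ meets $(z,y]$. Then $L>z/2\geq d$, so $r\geq1$, and $2L\leq y^2\leq M^{1/4}$. Put
  \[ m_L:=\bigg\lfloor\frac{\log M}{2\log 2L}\bigg\rfloor\asymp\frac{\log M}{r}. \]
  Divide the primes of $(L,2L]\cap(z,y]$ into batches of $m_L$ primes and at most one smaller batch.

  Consider a batch of $m$ primes, so that $m\leq\min\{m_L,L\}$. Their product $Q$ is at most $M^{1/2}$. The union of the lattices $\p\times\p$ with $\ell(\p)$ in the batch is a union of cosets of $Q\OO^2$, of density at most $\delta:=dm/L^2$. Since $1/M\leq\delta\leq1$, Lemma \ref{periodic} shows that the batch contributes $O(M^dm^{1/2}/L)$ to $\beta(Z)$.

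  By Chebyshev's estimate there are $O(L/(rm_L))$ full batches. The total contribution from $(L,2L]$ is therefore
  \[ \ll M^d\bigg(\frac{1}{r\,m_L^{1/2}}+\frac1{L^{1/2}}\bigg)\ll M^d\bigg(\frac{1}{(r\log M)^{1/2}}+\frac1{L^{1/2}}\bigg). \]
  Summing over $z/2<2^r<y$ proves the lemma.
 \end{proof}

\subsection{Proof of Theorem \ref{levels}}
 Let $j\geq1$ and $(P,P')\in X_j$. Put $q_j:=\prod_{\ell\leq j}\ell$, so that $q_j\leq4^j$, and choose $\iota_0\in B(q_j)$ with $P'+\iota_0\equiv1\pmod{q_j}$. The $2^j$ elements
 \begin{equation}\label{candidates}
  P'+\iota_0+q_ji\qquad(0\leq i<2^j)
 \end{equation}
 belong to $P'+I_j$, so each of them lies in a prime ideal $\p$ that contains $P$. Such a $\p$ has $\ell(\p)>j$, and it determines $i$ modulo $\ell(\p)$. Hence
 \begin{equation}\label{kills}
  \text{the number of elements \eqref{candidates} in $\p$ is at most }
  \begin{cases} 2^{j+1}/j &\text{if }\ell(\p)\leq2^j,\\ 1 &\text{if }\ell(\p)>2^j. \end{cases}
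 \end{equation}
 In particular $P$ has at least $j/2$ prime ideal factors. Its norm is a non-zero integer of size $O(M^d)$, which has $O(\log M/\log\log M)$ prime factors. So $X_j$ is empty unless $j\ll\log M/\log\log M$. This proves the first assertion.

 For the second, put $\Delta:=16^{jd}$. Since $M$ is large, we may now assume that $\Delta\leq M$. Set
 \[ z:=\Delta^4,\qquad y:=M^{1/\Delta^4}, \]
 and call $\p$ \emph{medium} if $z<\ell(\p)\leq y$. Let $X_j'$ consist of the pairs in $X_j$ for which some medium prime ideal contains both $P$ and one of the elements \eqref{candidates}, and let $X_j'':=X_j\setminus X_j'$.

 \medskip\noindent
 \textbf{(1)} \emph{Pairs with a medium prime.}
 If $y\leq z$, then $X_j'$ is empty. Otherwise $X_j'\subseteq Z-(\{0\}\times I_j)$ with $Z$ as in Lemma \ref{batches}. Since $|I_j|\leq\Delta$, that lemma and \eqref{betarules} give
 \[ \beta(X_j')\ll\Delta\cdot M^d\Delta^{-2}=M^d/\Delta. \]

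 \medskip\noindent
 \textbf{(2)} \emph{The remaining pairs.}
 Let $(P,P')\in X_j''$. Either the prime factors of $P$ with $\ell(\p)\leq2^j$ account for at least half of the elements \eqref{candidates}, or the other non-medium factors do. By \eqref{kills}, $P$ therefore belongs to the set $E$ of elements of $J$ which have
 \begin{itemize}
  \item at least $j/4$ prime ideal factors with $\ell(\p)\leq2^j$, or
  \item at least $2^{j-1}$ prime ideal factors that are not medium.
 \end{itemize}
 All these factors satisfy $\ell(\p)\leq(2c_0M)^d$. By Mertens' estimate, the sum of $1/\Nm\p$ over the prime ideals of the first kind is $O(\log(j+1))$. Over those of the second kind it is
 \[ \ll \log\log z+\log\frac{d\log(2c_0M)}{\log y}\ll j. \]
 Lemma \ref{manyprimes} now gives, for some constant $C$,
 \[ |E|\ll M^d\bigg(\frac{(C\log(j+1))^{\lceil j/4\rceil}}{\lceil j/4\rceil!}+\frac{(Cj)^{2^{j-1}}}{(2^{j-1})!}\bigg)\ll\frac{M^d}{\Delta^{d+1}}, \]
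 because both fractions decay faster than any exponential in $j$.

 Every point of $E\times J$ is the sum of a point of $E\times B(\Delta)$ and a point of $\{0\}\times\Delta\OO$ of size $O(M)$. Hence
 \[ \beta(X_j'')\leq\beta(E\times J)\ll|E|\Delta^d+(M/\Delta)^d\ll M^d/\Delta. \]
 Together with \textbf{(1)}, this completes the proof. \hfill$\square$

\subsection{Proof of Theorem \ref{MT3}}
 By Corollary \ref{holder}, $\mathcal T\subseteq U_0+V_0$ for some $U_0,V_0\subseteq\OO^3$ of cardinality $O(M^d)$. Put $b_1:=1$ and $b_2:=M^2$. For $i\in\{1,2\}$ define a linear map $\Lambda_i:\OO^3\to\OO$ by
 \[ \Lambda_i(\alpha,\alpha',\iota):=b_{3-i}(\alpha+M\alpha')-b_iM\iota, \]
 and let $U:=\Lambda_1(U_0)\cup\Lambda_2(U_0)$ and $V:=\Lambda_1(V_0)\cup\Lambda_2(V_0)$.

 Let $\mu\in\OO$. Expanding $\mu-c_0M(1+M+M^2+M^3)$ in base $M$, we find $P_1,P_1',P_2,P_2'\in J$ with
 \[ \mu\equiv b_1(P_1+MP_1')+b_2(P_2+MP_2')\pmod{M^4}. \]
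 Choose $i$ so that $\operatorname{lev}(P_i,P_i')\leq\operatorname{lev}(P_{3-i},P_{3-i}')$, and then choose $\iota\in I_{\operatorname{lev}(P_i,P_i')}$ so that $P:=P_i$ and $P':=P_i'+\iota$ are coprime. By the first part of Theorem \ref{levels} we have $\|\iota\|\ll M$, so \eqref{admissible} holds. The sets $I_j$ increase with $j$, so the triple $\tau:=(P_{3-i},P_{3-i}',\iota)$ lies in $\mathcal T$. Thus $\Lambda_i(\tau)\in U+V$, and
 \[ \mu\equiv\Lambda_i(\tau)+b_i(P+MP')\pmod{M^4}, \]
 as required. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The general construction: Theorem \ref{MT4}}

\subsection{Setup}
 Put $q:=4g^2$, and fix a prime $p\geq7$ that divides neither $q$ nor the discriminant of $K$. Write
 \[ h=s+2k,\qquad s\in\{8,9\}. \]
 Since $h\geq18$, we have $k\geq5$ and $s\leq h/2$. Let $M$ be a large power of $p^2$, and put
 \[ D:=M^{s/2},\qquad X:=M^k. \]
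 These are integers, and $DX=M^{h/2}$.

\subsection{Auxiliary lemmas}
 The first lemma deals with the local conditions.

 \begin{lem}\label{local}
  For every $n\in\RR$ there are $a_1,\ldots,a_{s-2}\in B(pq)$, each coprime to $p$, such that
  \[ n\equiv a_1^2+\cdots+a_{s-2}^2\pmod{pq}. \]
  Moreover, $n$ is congruent to a sum of six squares modulo $q$.
 \end{lem}
 \begin{proof}
  If $n=a^2+2e$, then $n\equiv a^2+(e+1)^2+(q-1)(e^2+1)\pmod q$. The last term is a sum of four squares in $\OO$, by Lagrange's theorem and Euler's four-square identity. This proves the second claim, and settles the first modulo $q$ because $s-2\geq6$.

  The ring $\OO/p\OO$ is a product of finite fields $F$ of odd order at least $7$. For $\alpha\in F^\times$, the conic $x^2+y^2=\alpha$ has at least $|F|-1\geq6$ points, of which at most $4$ have $xy=0$. So $\alpha$ is a sum of two non-zero squares. From any element of $F$ we can subtract a non-zero square and leave a non-zero remainder. Doing so $s-4$ times shows that every element of $F$ is a sum of $s-2$ non-zero squares. The Chinese remainder theorem finishes the proof.
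 \end{proof}

 Next we take square roots, $p$-adically and at the infinite places.

 \begin{lem}\label{roots}\leavevmode
  \begin{enumerate}[label=\textnormal{(\roman*)}]
   \item Let $a\in\OO$ be coprime to $p$, and let $\lambda\in p\OO$. There is $z=z(a,\lambda)\in\OO$ with
   \[ z\equiv a\pmod q,\qquad z^2\equiv a^2+q\lambda\pmod{M^s},\qquad \|z\|\asymp M^{h/2}. \]
   \item Let $\theta\in\OO$ be non-zero, and positive at every real embedding. There is $\eta=\eta(\theta)\in\OO$ with $\eta^2=\theta+O(\|\theta\|^{1/2})$.
  \end{enumerate}
 \end{lem}
 \begin{proof}
  In (i), $2a$ is a unit modulo $p$, so Hensel's lemma solves the second congruence. By the Chinese remainder theorem, both congruences have a common solution in $B(qM^s)$. Add $c_0qM^{h/2}$ to it. This is a multiple of $qM^s$ because $s\leq h/2$, and the sum has size between $qM^{h/2}$ and $2c_0qM^{h/2}$.

  In (ii), $\theta$ has a square root in $K\otimes\R$, and $\|\theta\|\geq1$. Take $\eta$ within $O(1)$ of this root.
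 \end{proof}

 The third lemma approximates an arbitrary element using squares that are all close to $X^2$. Put $\eps_1=\eps_2:=-\eps$, and $\eps_j:=1$ for $3\leq j\leq k-1$. Define
 \[ f_1:=X,\qquad f_j:=X+M^j\quad(2\leq j\leq k-1),\qquad \gamma:=\sum_{j=1}^{k-1}\eps_jf_j^2. \]

 \begin{lem}\label{linear}
  If $r\in\OO$ and $\|r\|\ll M^{k+1}$, there are $\zeta_1,\ldots,\zeta_{k-1}\in\OO$ with
  \[ \zeta_j=f_j+O(M),\qquad \sum_{j=1}^{k-1}\eps_j\zeta_j^2=\gamma+r+O(M^2). \]
 \end{lem}
 \begin{proof}
  Choose an element of $\OO$ within $O(1)$ of $r/2$ and expand it in base $M$. This gives $u_2,\ldots,u_{k-1}\in B(M)$ and $v\in\OO$ with $\|v\|\ll M$ such that
  \[ \frac r2=Xv+\sum_{j=2}^{k-1}M^ju_j+O(M^2). \]
  With $u_1:=v-(u_2+\cdots+u_{k-1})$ we get $2\sum_{j=1}^{k-1}f_ju_j=r+O(M^2)$. Take $\zeta_j:=f_j+\eps_ju_j$, so that $\eps_j\zeta_j^2=\eps_jf_j^2+2f_ju_j+O(M^2)$.
 \end{proof}

 The last lemma removes the error $O(M^2)$. It is the only place where coprimality is used.

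 \begin{lem}\label{bezout}
  If $P,P'$ satisfy \eqref{admissible}, and $r\in\OO$ has $\|r\|\ll M^2$, then $r=Pt+P't'$ for some $t,t'\in\OO$ with $\|t\|,\|t'\|\ll M$.
 \end{lem}
 \begin{proof}
  Solve $P't'\equiv r\pmod P$. Subtracting a multiple of $P$ from $t'$, we may assume that $\|t'/P\|\ll1$, so $\|t'\|\ll M$. Then $t:=(r-P't')/P$ lies in $\OO$, and $\|t\|\ll M$ because $\|1/P\|\leq1/M$.
 \end{proof}

\subsection{Proof of Theorem \ref{MT4}}
 Let $U$ and $V$ be the sets given by Theorem \ref{MT3}. Let $n$ be as in (iii), where $C_1$ will be chosen in step \textbf{(2)}. We first construct a representation of $n$, and then check that the summands lie in small sets which do not depend on $n$.

 \medskip\noindent
 \textbf{(1)} \emph{The lowest $s$ digits.}
 Take $a_1,\ldots,a_{s-2}$ from Lemma \ref{local}, and let $\lambda\in B(M^s)$ satisfy
 \[ q\lambda\equiv n-\sum_{i=1}^{s-2}a_i^2\pmod{M^s}. \]
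 Then $\lambda\in p\OO$. Write
 \[ \lambda=\lambda_1+\cdots+\lambda_{s-4}+M^{s-4}\mu,\qquad \lambda_i\in M^{i-1}B(M),\quad\mu\in B(M^4). \]
 Apply Theorem \ref{MT3} to $\mu$, obtaining $u,v,b,P,P'$, and put $\lambda_{s-3}:=M^{s-4}u$ and $\lambda_{s-2}:=M^{s-4}v$. All the $\lambda_i$ lie in $p\OO$, and
 \[ \lambda\equiv\sum_{i=1}^{s-2}\lambda_i+M^{s-4}b(P+MP')\pmod{M^s}. \]
 Let $z_i:=z(a_i,\lambda_i)$ as in Lemma \ref{roots} (i). Then $n-\sum z_i^2-qM^{s-4}b(P+MP')$ is divisible both by $q$ and by $M^s$. Hence there is $m\in\OO$ with
 \begin{equation}\label{step1}
  n=\sum_{i=1}^{s-2}z_i^2+qM^{s-4}b(P+MP')+qM^sm,\qquad m=\frac{n}{qM^s}+O(X^2).
 \end{equation}

 \medskip\noindent
 \textbf{(2)} \emph{The highest $k-1$ digits.}
 Put $m':=m-X(cP+P')-\gamma$, and expand
 \[ m'-(k-2)X^2=\rho+\sum_{i=k+1}^{2k-1}M^i\delta_i \]
 with $\rho\in B(M^{k+1})$, with $\delta_i\in B(M)$ for $i\leq2k-2$, and with $\delta_{2k-1}\in\OO$. Define
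 \[ \theta_i:=X^2+M^i\delta_i\quad(k+1\leq i\leq2k-2),\qquad \theta_{2k-1}:=M^{2k-1}\delta_{2k-1}, \]
 so that $m'=\rho+\sum\theta_i$. We have
 \[ \theta_i=X^2+O(X^2/M)\quad(i\leq2k-2),\qquad \theta_{2k-1}=\frac n{qM^s}+O(X^2). \]
 No implied constant so far depends on $C_1$, and $M^h/M^s=X^2$. We can therefore fix $C_1$ so large that every $\theta_i$ is positive at the real embeddings and has $\|\theta_i\|\asymp X^2$. In particular $\|\delta_{2k-1}\|\ll M$. With $\eta_i:=\eta(\theta_i)$ from Lemma \ref{roots} (ii), we obtain $\|\eta_i\|\asymp X$ and
 \[ \bigg\|m'-\sum_{i=k+1}^{2k-1}\eta_i^2\bigg\|\ll M^{k+1}. \]

 \medskip\noindent
 \textbf{(3)} \emph{The digits in between.}
 Apply Lemma \ref{linear} with $r=m'-\sum\eta_i^2$, and then Lemma \ref{bezout} to the remaining error. This gives $\zeta_j=f_j+O(M)$ and $t,t'=O(M)$ in $\OO$ such that
 \begin{equation}\label{step3}
  m=\sum_{i=k+1}^{2k-1}\eta_i^2+\sum_{j=1}^{k-1}\eps_j\zeta_j^2+P(cX+t)+P'(X+t').
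 \end{equation}
 Since $s\geq8$ and $M$ is a square, the elements
 \[ w:=bM^{s/2-4}+D(cX+t),\qquad w':=bM^{s/2-3}+D(X+t') \]
 belong to $\OO$. They satisfy
 \[ DPw+DP'w'=M^{s-4}b(P+MP')+M^s\big(P(cX+t)+P'(X+t')\big). \]
 We insert \eqref{step3} into \eqref{step1}, and use $qM^s=(2gD)^2$ together with
 \[ qDPw=g^2\big((w+DP)^2-(w-DP)^2\big) \]
 and the same identity for $P'$ and $w'$. The result is
 \begin{equation}\label{final}
  \begin{aligned}
   n={}&\sum_{i=1}^{s-2}z_i^2+\sum_{i=k+1}^{2k-1}(2gD\eta_i)^2+\sum_{j=3}^{k-1}(2gD\zeta_j)^2+\big(g(w+DP)\big)^2+\big(g(w'+DP')\big)^2\\
   &-g^2(y_1^2+y_2^2+\eps y_3^2+\eps y_4^2),
  \end{aligned}
 \end{equation}
 where $\mathbf y:=(w-DP,\ w'-DP',\ 2D\zeta_1,\ 2D\zeta_2)$.

 \medskip\noindent
 \textbf{(4)} \emph{Counting.}
 The first line of \eqref{final} has $(s-2)+(k-1)+(k-3)+2=h-4$ squares. Let $S$ be the set of all elements that are squared there, and $Y$ the set of all vectors $\mathbf y$, as $n$ varies. Then (iii) holds, and every element of $S$ has size $\asymp DX=M^{h/2}$.

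 Each $z_i$ is determined by $a_i$, which has $O(1)$ possible values, and by $\lambda_i$, which has $O(M^d)$. Each $\eta_i$ is determined by $\delta_i$, which has $O(M^d)$ possible values. Each $\zeta_j$ lies within $O(M)$ of $f_j$. Finally, $w+DP$ is determined by $b$ and by $t+P=O(M)$, and similarly for $w'+DP'$. Hence $|S|\ll M^d$, which proves (i).

 Every $\mathbf y\in Y$ has the form $\mathbf y_b+D\mathbf e$, where $\mathbf e\in\OO^4$ has size $O(M)$ and
 \[ \mathbf y_b:=DX(c,1,2,2)+(bM^{s/2-4},\ bM^{s/2-3},\ 0,\ 2DM^2),\qquad b\in\{1,M^2\}. \]
 As $DM^2\leq M^{h/2-1}$, this gives the first part of (ii). For a linear form $L$ over $\OO$ we have $L(\mathbf y)=L(\mathbf y_b)+DL(\mathbf e)$, where $L(\mathbf e)$ is an element of $\OO$ of size $O_L(M)$. This gives the second part. \hfill$\square$

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Signed subbases: Theorem \ref{MT1}}
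 Apply Theorem \ref{MT4} with $K=\Q$, $g=c=1$ and $\eps=-1$; here $\RR=\Z$. For each large power $M$ of $p^2$, let $A_M$ consist of the squares of the elements of $S$ and of the coordinates of the vectors in $Y$. By (i) and (ii), $|A_M|\ll M$, and every element of $A_M$ is $\asymp M^h$. By (iii), every integer $n$ in $[C_1M^h,C_1(p^2M)^h]$ is a sum of $h-2$ elements of $A_M$ minus two elements of $A_M$, and all of these are $O(n)$.

 These intervals cover all but finitely many $n\in\N$. Write each remaining $n$ as a sum of four squares, and let $A_0$ be the finite set formed by these squares and $0$. Then $A:=A_0\cup\bigcup_MA_M$ represents every $n\in\N$ in the required way. Only the sets $A_M$ with $M\ll x^{1/h}$ meet $[1,x]$, and $M$ runs through a geometric progression. Hence
 \[ A(x)\ll 1+\sum_{M\ll x^{1/h}}M\ll x^{1/h}\qquad(x\geq1), \]
 which completes the proof. \hfill$\square$

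%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Totally imaginary subbases: Theorem \ref{MT2}}
 In a totally imaginary field, four minus signs can be exchanged for four plus signs by a linear substitution.

 \begin{lem}\label{euler}
  Let $K$ be totally imaginary. There are integers $g,c\geq1$ and linear forms $L_1,\ldots,L_4$ with coefficients in $\OO$ such that
  \[ -g^2(y_1^2+y_2^2+y_3^2+y_4^2)=\sum_{j=1}^4L_j(\mathbf y)^2 \]
  identically, and $L_j(c,1,2,2)\neq0$ for every $j$.
 \end{lem}
 \begin{proof}
  By a theorem of Siegel \cite{sie21}, an element of a number field that is positive at every real embedding is a sum of four squares in that field. Thus $-1=\xi_1^2+\cdots+\xi_4^2$ with $\xi_j\in K$. Replacing a pair $(\xi,0)$ by $(3\xi/5,4\xi/5)$ as often as necessary, we may assume that no $\xi_j$ vanishes. Choose $g\geq1$ with $g\xi_j\in\OO$ for all $j$. Euler's four-square identity for $\sum(g\xi_j)^2\cdot\sum y_j^2$ provides the forms $L_j$, and the coefficient of $y_1$ in $L_j$ is $\pm g\xi_j\neq0$. Any large integer $c$ now has the last property.
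 \end{proof}

 \begin{proof}[Proof of Theorem \ref{MT2}]
  Apply Theorem \ref{MT4} with $g$ and $c$ from Lemma \ref{euler}, and with $\eps=1$. For each large power $M$ of $p^2$, let $A_M$ consist of the squares of the elements of
  \[ S\cup L_1(Y)\cup\cdots\cup L_4(Y). \]
  By (i) and (ii) we have $|A_M|\ll M^d$. Since $L_j(c,1,2,2)\neq0$, we also have $\|a\|\asymp M^h$ for every $a\in A_M$. There are no real embeddings, so (iii) and Lemma \ref{euler} show that every $n\in\RR$ with $C_1M^h\leq\|n\|\leq C_1(p^2M)^h$ is a sum of $h$ elements of $A_M$.

  This leaves finitely many $n\in\RR$. By Lemma \ref{local}, each of them is a sum of six squares plus $4g^2m$ for some $m\in\OO$, and
  \[ 4g^2m=\big(g(m+1)\big)^2+\sum_{j=1}^4L_j(m-1,0,0,0)^2. \]
  So each is a sum of eleven squares. Let $A_0$ be the finite set formed by these squares and $0$, and put $A:=A_0\cup\bigcup_MA_M$. Every $n\in\RR$ is then a sum of $h$ elements of $A$ of size $O(\|n\|)$, where for $n=0$ we use zeros only. Finally, for $x\geq1$,
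  \[ \#\{a\in A ~|~ \|a\|\leq x\}\ll1+\sum_{M\ll x^{1/h}}M^d\ll x^{d/h}. \qedhere \]
 \end{proof}

\end{document}
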